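\documentclass[11pt]{article}
\usepackage{times}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\braket}[1]{\langle #1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\reptitle}{}
\newtheorem*{repinner}{\reptitle}
\newenvironment{restated}[2]{\renewcommand{\reptitle}{#1 \ref{#2} (restated)}\begin{repinner}}{\end{repinner}}

\begin{document}

\title{Pretty tight bounds on quantum state discrimination}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to constant factors, how many copies are needed in the worst case to identify a quantum state from a known set when the copies are measured one at a time. For states of rank at most $r$, with pairwise fidelities at most $1-\epsilon$ and Gram matrix $G$, an explicit adaptive strategy achieves failure probability $\delta$ with $O((r/\epsilon)\log((1+\|G\|)/\delta))$ copies. For pure states this improves Montanaro's $\widetilde O(\|G\|/\epsilon)$ bound exponentially in $\|G\|$, needs only two rounds, and cannot be improved even by joint measurements. In terms of the number $n$ of states we obtain $O((s/\epsilon)\log(n/(s\delta)))$ copies, where $s=\min\{r,n\}$. We prove matching lower bounds for all adaptive single-copy strategies.
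\end{abstract}

\section{Introduction}

In {\em worst-case}, or minimax, quantum state discrimination~\cite{dariano05}, we know a set $S=\{\rho_1,\dots,\rho_n\}$ of states and receive copies of one of them, $\rho$. We must name it with probability at least $1-\delta$, whichever state it is. The question is how many copies this takes. Throughout, $0<\delta\le 1/3$, and $F(\rho,\tau)=\|\sqrt\rho\sqrt\tau\|_1$ is the fidelity.

Harrow and Winter~\cite{harrow12} proved that $O(\log(n/\delta)/\epsilon)$ copies suffice when the pairwise fidelities are at most $1-\epsilon$. Montanaro~\cite{montanaro19} achieved this with the pretty good measurement (PGM), applied jointly to all the copies. For pure states he also gave a two-round strategy that measures each copy separately and uses
\begin{equation}\label{eq:old}
O\big((\|G\|/\epsilon)\log(1/\delta)\log(\|G\|/\delta)\big)
\end{equation}
copies, where $\|G\|$ is the operator norm of the Gram matrix.

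Joint measurements have since become much better understood. There are sample complexity bounds for general priors~\cite{cheng24}, dimension-free reductions to pairwise errors~\cite{cheng26,lee26}, and a characterisation of the worst-case complexity by a Dobrushin-type coefficient~\cite{zhou26}. Less is known about {\em single-copy strategies}, which measure each copy separately, in a way that may depend on earlier outcomes. They can be far weaker than joint measurements~\cite{hallgren10,chen21}. Apart from \eqref{eq:old} and pairwise tournaments, the best general upper bound we know of is due to Sen~\cite{sen06}: a random measurement succeeds with constant probability using $O(r\log n/\Delta^2)$ copies, for states of rank at most $r$ at pairwise trace distance at least $\Delta$. Under the fidelity assumption, this gives $O(r\log n/\epsilon^2)$ copies for mixed states and $O(\log n/\epsilon)$ for pure states.

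Our main result improves on both Sen's bound and \eqref{eq:old}. For mixed states, $G$ is the Gram matrix of the weighted eigenvectors, so that $\|G\|=\|\sum_j\rho_j\|$.

\begin{thm}\label{thm:mixed}
Suppose the states in $S$ have rank at most $r$ and pairwise fidelities at most $1-\epsilon$, and let $s=\min\{r,n\}$. There is an explicit single-copy strategy with worst-case failure probability at most $\delta$ that uses
\[ O\left(\min\left\{\frac r\epsilon\log\frac{1+\|G\|}{\delta},\ \frac s\epsilon\log\frac{n}{s\delta}\right\}\right) \]
copies of $\rho$.
\end{thm}

For pure states there is a much simpler strategy, in which only the last measurement depends on $S$ or on earlier outcomes.

\begin{thm}\label{thm:pure}
Suppose the states in $S$ are pure and $\tr\rho_i\rho_j\le1-\epsilon$ for $i\ne j$. Then worst-case failure probability at most $\delta$ is achieved by applying a fixed measurement to each of $\lceil(8/\epsilon)\ln(\|G\|/\delta)\rceil$ copies of $\rho$, followed by a weighted PGM on one further copy.
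\end{thm}

For example, let $S$ be a union of $L$ orthonormal bases of $\C^d$, with $\epsilon$ and $\delta$ constant. Then $\|G\|=L$. The earlier single-copy bounds are $\widetilde O(L)$ and $O(\log(Ld))$, while Theorem~\ref{thm:pure} gives $O(\log L)$ in every dimension.

Both bounds in Theorem~\ref{thm:mixed} are optimal in all their parameters at once.

\begin{thm}\label{thm:lower}
For all $n\ge2$, $r\ge1$, $0<\epsilon\le1/128$ and $0<\delta\le 1/3$, there is a set of at most $n$ states, with ranks at most $r$, pairwise fidelities at most $1-\epsilon$ and $\|G\|=O(n/r)$, for which every single-copy strategy with worst-case failure probability at most $\delta$ uses $\Omega((s/\epsilon)\log(n/(s\delta)))$ copies, where $s=\min\{r,n\}$.
\end{thm}

To match the first bound, fix $\Gamma\ge2$ and take $n=\max\{2,\lfloor c\Gamma r\rfloor\}$ for a small constant $c$. This gives a set with $\|G\|\le\Gamma$ that needs $\Omega((r/\epsilon)\log(\Gamma/\delta))$ copies. A factor of $r$ between single-copy and joint measurements is familiar from tomography~\cite{chen23,nayak26}, where the unknown state ranges over a continuum. Theorem~\ref{thm:lower} gives the cost for finite sets of every size.

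For comparison, we record the corresponding answer for joint measurements. It sharpens the PGM bound of~\cite{montanaro19}, but follows quickly from known inequalities.

\begin{prop}\label{prop:joint}
Under the assumptions of Theorem~\ref{thm:mixed}, let $K\ge\max\{2,\min\{n,r\|G\|\}\}$. The PGM on $2+\lceil\ln(K/\delta)/\epsilon\rceil$ copies has worst-case failure probability at most $\delta$. For $\epsilon\le1/4$, some set of at most $K$ pure states with pairwise fidelities at most $1-\epsilon$ needs $\Omega(\log(K/\delta)/\epsilon)$ copies under any measurement.
\end{prop}

In particular, joint measurements cannot improve the order of the bound in Theorem~\ref{thm:pure}. Optimality here always refers to the hardest set with the given parameters. We make no claim about the circuit complexity of the measurements.

\section{Definitions}

All spaces are finite-dimensional, and we may assume that the dimension exceeds $r$. We write $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ for the operator, trace and Hilbert--Schmidt norms. Implied constants are universal. In the upper bounds, $i$ denotes the true index, so $\rho=\rho_i$. If $\Pi_k$ projects onto the support of $\rho_k$, then
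\begin{equation}\label{eq:support}
F(\rho_k,\rho_j)^2\le\tr\Pi_k\rho_j,\qquad \sum_j\tr\Pi_k\rho_j\le r\|G\|,\qquad \sum_j\tr\rho_k\rho_j\le\|G\|.
\end{equation}
The first inequality is Cauchy--Schwarz, and the others follow from $\|G\|=\|\sum_j\rho_j\|$.

We use three standard facts about fidelity~\cite{watrous18}. The first is $1-F\le\frac12\|\rho-\tau\|_1\le\sqrt{1-F^2}$. The second, due to Fuchs and Caves~\cite{fuchs95}, is that the support of $\rho+\tau$ has an orthonormal basis whose outcome distributions $p,q$ satisfy $\sum_x\sqrt{p_xq_x}=F(\rho,\tau)$. The third is that the Bures distance $b(\rho,\tau)=\sqrt{2-2F(\rho,\tau)}$ is the least distance between purifications of $\rho$ and $\tau$. It implies that
\begin{equation}\label{eq:transfer}
\sqrt{\tr A\rho}\le\sqrt{\tr A\tau}+\sqrt{\|A\|}\,b(\rho,\tau)\qquad\text{for all }A\ge0.
\end{equation}

Measurements may have continuous outcomes. If a measurement $M$ has outcome densities $p,q$ on $\rho,\tau$, set
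\[ H_M(\rho,\tau)=1-\int\sqrt{pq}=\frac12\int(\sqrt p-\sqrt q)^2 . \]
Our strategies keep a {\em weight} $v_j$ for each candidate $j$. It starts at 1, and after a measurement it is multiplied by the square root of the likelihood of the outcome under $\rho_j$. Thus $v_i>0$ almost surely, and measuring $M$ multiplies $v_j/v_i$ by a factor whose conditional expectation is $1-H_M(\rho_i,\rho_j)$.

Call a real function $f$ of the outcome an {\em estimator} of $X$ with {\em second moment} $W$ if $\int f\,dM=X$ and $\int f^2dM=W$. Factorising $p-q=(\sqrt p-\sqrt q)(\sqrt p+\sqrt q)$ and applying Cauchy--Schwarz gives
\begin{equation}\label{eq:cs}
|\tr X(\rho-\tau)|\le\sqrt{2H_M(\rho,\tau)}\,\big(\sqrt{\tr W\rho}+\sqrt{\tr W\tau}\big).
\end{equation}

Let $\ket g$ be a standard complex Gaussian vector with law $\gamma$, so that $\E\proj g=I$. The {\em uniform measurement} $U$ has operators $\proj g\,d\gamma(g)$. For Hermitian $X$, put $f_X(g)=\braket{g|X|g}-\tr X$. In an eigenbasis of $X$, the $|g_a|^2$ are independent exponential variables with variance 1 and third central moment 2. Hence
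\begin{equation}\label{eq:gauss}
\E f_X(g)\proj g=X,\qquad \E f_X(g)^2\proj g=(\tr X^2)I+2X^2.
\end{equation}

\section{Single-copy bounds for mixed states}

The strategy first reduces $S$ to a list of about $r\|G\|$ candidates, then reduces the list to $r$ candidates, and finishes with a tournament. We treat the last two stages first, as they already give the bound in terms of $n$.

The main tool is a measurement that preserves Bures distances around a reference state. Treating large and small eigenvalues separately is an idea from adaptive tomography~\cite{chen23}. The version below loses no logarithmic factors.

\begin{lem}\label{lem:local}
For every state $\sigma$ of rank at most $r$ there is an explicit measurement $M_\sigma$ such that, for all distinct states $\rho,\tau$ of rank at most $r$,
\[ H_{M_\sigma}(\rho,\tau)\ge\frac1{1200r}\cdot\frac{b(\rho,\tau)^4}{b(\rho,\tau)^2+b(\rho,\sigma)^2}. \]
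\end{lem}

\begin{proof}
Write $\sigma=\sum_{a=1}^r\lambda_a\proj a$ with $\lambda_1\ge\dots\ge\lambda_r\ge0$. For $1\le a\le r$, let
\[ P_a=I-\sum_{c\le a}\proj c,\qquad \ket{u_{a,g}}=\ket a+r^{-1/2}P_a\ket g. \]
The measurement $M_\sigma$ has three families of operators,
\[ \tfrac13\proj{u_{a,g}}\,d\gamma(g),\qquad \tfrac13\proj a,\qquad \tfrac13P_r\proj gP_r\,d\gamma(g). \]
The first family sums to $\frac13\sum_a(\proj a+P_a/r)\le\frac23I$, and the other two together sum to $\frac13I$. One extra outcome completes the measurement.

Let $X$ be Hermitian, with $\|X\|\le1$ and rank at most $2r$. We claim that $X$ has an estimator whose second moment satisfies
\begin{equation}\label{eq:W}
\|W\|\le24r,\qquad \tr W\sigma\le24r\tr X^2\sigma .
\end{equation}
Put $\ket{x_a}=P_aX\ket a$ and $Y=P_rXP_r$, so that
\[ X=\sum_{a=1}^r\big(\ket a\bra{x_a}+\ket{x_a}\bra a\big)+\sum_{a=1}^rX_{aa}\proj a+Y. \]
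Let $f$ equal $6\sqrt r\re\braket{x_a|g}$, $3X_{aa}$ and $3f_Y(g)$ on the three families, and 0 on the extra outcome. Terms of odd degree in $g$ have mean zero, and $\E[2\re\braket{x_a|g}\,\ket g]=\ket{x_a}$. With \eqref{eq:gauss}, this shows that the three families contribute the three parts of $X$ to $\int f\,dM_\sigma$. Using also phase invariance and $\E|\braket{x|g}|^2\proj g=\|x\|^2I+\proj x$, we find
\[ W=\sum_{a=1}^r\Big((6r\|x_a\|^2+3X_{aa}^2)\proj a+6\|x_a\|^2P_a+6\proj{x_a}\Big)+3(\tr Y^2)P_r+6Y^2 . \]
Let $c_a=\braket{a|X^2|a}$. We have $X_{aa}^2+\|x_a\|^2\le c_a\le1$, $\tr Y^2\le2r$ and $Y^2\le P_r$. Therefore
\[ W\le\sum_{a=1}^rc_a\big(6r\proj a+12P_a\big)+12rP_r . \]
The right side is diagonal, with entries at most $24r$. Since $\tr P_a\sigma\le r\lambda_a$ and $P_r\sigma=0$, its trace against $\sigma$ is at most $18r\sum_ac_a\lambda_a=18r\tr X^2\sigma$. This proves \eqref{eq:W}.

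Now put $b=b(\rho,\tau)$ and $\beta=b(\rho,\sigma)$. Take a Fuchs--Caves basis $\{\ket{e_x}\}$ for $\rho,\tau$, which has at most $2r$ elements, and set
\[ X=\sum_x\frac{\sqrt{p_x}-\sqrt{q_x}}{\sqrt{p_x}+\sqrt{q_x}}\proj{e_x}. \]
Then $\|X\|\le1$, $\tr X(\rho-\tau)=b^2$ and $\tr X^2\rho\le b^2$. By \eqref{eq:transfer}, $\sqrt{\tr X^2\sigma}\le b+\beta$. By \eqref{eq:W} and two more uses of \eqref{eq:transfer},
\[ \sqrt{\tr W\rho}\le\sqrt{24r}\,(b+2\beta),\qquad\sqrt{\tr W\tau}\le\sqrt{24r}\,(2b+2\beta). \]
So \eqref{eq:cs} gives $b^4\le48r(3b+4\beta)^2H_{M_\sigma}(\rho,\tau)\le1200r(b^2+\beta^2)H_{M_\sigma}(\rho,\tau)$.
\end{proof}

We do not know a reference state close to $\rho$. It is enough, however, for the reference to be as close as a typical competitor, and sampling it according to the weights ensures this.

\begin{lem}\label{lem:list}
Under the assumptions of Theorem~\ref{thm:mixed}, suppose we know a list $T$ containing $i$, and let $u=\min\{r,|T|\}$. Then a single-copy strategy finds $i$ with probability at least $1-\delta$ using $O((u/\epsilon)\log(|T|/(u\delta)))$ copies.
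\end{lem}

\begin{proof}
If $|T|>r$, start with unit weights on $T$ and repeat the following step: choose $k\in T$ with probability $q_k=v_k/\sum_jv_j$, measure $M_{\rho_k}$, and update the weights. Let
\[ \Phi=\sum_{j\ne i}\frac{v_j}{v_i}=\frac{1-q_i}{q_i},\qquad b_j=b(\rho_i,\rho_j). \]
By Lemma~\ref{lem:local}, the conditional expected decrease of $\Phi$ in one step is at least $(1200rq_i)^{-1}$ times
\[ \sum_{j,k}q_jq_k\frac{b_j^4}{b_j^2+b_k^2}=\frac12\sum_{j,k}q_jq_k\frac{b_j^4+b_k^4}{b_j^2+b_k^2}\ge\frac14\sum_{j,k}q_jq_k(b_j^2+b_k^2)\ge\epsilon(1-q_i). \]
Here $0/0$ is read as 0, and we used $b_j^2\ge2\epsilon$ for $j\ne i$. After $N$ steps, therefore, $\E\Phi\le|T|e^{-N\epsilon/(1200r)}$. Keep the $r$ candidates of largest weight. If $i$ is discarded then $\Phi\ge r$. By Markov's inequality, this has probability at most $\delta/2$ for $N=\lceil(1200r/\epsilon)\ln(2|T|/(r\delta))\rceil$.

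In either case $u$ candidates now remain. Run a knockout tournament with longer matches in later rounds, as in~\cite{feige94}. A match in round $l\ge1$ applies the Fuchs--Caves measurement for the two contestants to $N_l=\lceil\ln(2^{l+1}/\delta)/\epsilon\rceil$ copies, and the one with larger likelihood wins. By Markov's inequality for the square root of the likelihood ratio, $i$ loses such a match with probability at most $(1-\epsilon)^{N_l}\le\delta/2^{l+1}$. These probabilities sum to at most $\delta/2$. Round $l$ has at most $u/2^{l-1}$ matches, so the tournament uses $O((u/\epsilon)\log(1/\delta))$ copies.
\end{proof}

To produce a short list, we look for any candidate that has constant fidelity with $\rho$. This takes two more lemmas. The first is a form of the known fact that random measurements preserve Hilbert--Schmidt distance~\cite{sen06,ambainis07}.

\begin{lem}\label{lem:uniform}
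If $\rho,\tau$ have rank at most $r$ and $F(\rho,\tau)\le1/2$, then $H_U(\rho,\tau)\ge1/(48r)$. For all pure states $\rho,\tau$, we have $H_U(\rho,\tau)\ge(1-\tr\rho\tau)/8$.
\end{lem}

\begin{proof}
Taking $X=\rho-\tau\ne0$ in \eqref{eq:cs} and \eqref{eq:gauss} gives
\[ H_U(\rho,\tau)\ge\frac{\|X\|_2^4}{8(\|X\|_2^2+2\|X\|^2)}\ge\frac{\|X\|_2^2}{24}. \]
In the first case $\|X\|_1\ge1$, so $\|X\|_2^2\ge1/(2r)$. In the second, substitute $\|X\|_2^2=2\|X\|^2=2(1-\tr\rho\tau)$ into the middle expression.
\end{proof}

The second lemma concerns the integral variant of the PGM introduced by Beigi and Tomamichel~\cite{beigi24}. Given weights $v_k$, let
\[ \Lambda=\sum_kv_k\rho_k,\qquad\nu_k=\int_0^\infty(\Lambda+x)^{-1}v_k\rho_k(\Lambda+x)^{-1}\,dx . \]
The $\nu_k$ sum to the projector onto the support of $\Lambda$, which contains that of $\rho$ when $v_i>0$. We need a lower bound on the probability of every outcome, not only the correct one.

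\begin{lem}\label{lem:integral}
If $v_i>0$, then for every $k$,
\[ \tr\nu_k\rho\ge\frac{2v_kF(\rho_k,\rho)^4}{3r\tr\Lambda\rho}. \]
\end{lem}

\begin{proof}
Let $F=F(\rho_k,\rho)$, $a=\tr\Lambda\rho$ and $R=x(\Lambda+x)^{-1}$. Since $(I-R)^2\le\Lambda/(4x)$,
\[ \sqrt r\,\|\sqrt{\rho_k}R\sqrt\rho\|_2\ge\|\sqrt{\rho_k}R\sqrt\rho\|_1\ge F-\|(I-R)\sqrt\rho\|_2\ge F-\sqrt{a/(4x)} . \]
Substituting $y=\sqrt{a/(4x)}$, we get
\[ \tr\nu_k\rho=v_k\int_0^\infty\|\sqrt{\rho_k}R\sqrt\rho\|_2^2\,\frac{dx}{x^2}\ge\frac{8v_k}{ra}\int_0^Fy(F-y)^2\,dy=\frac{2v_kF^4}{3ra}.\qedhere \]
\end{proof}

We also use median elimination~\cite{evendar06}. Given $u$ coins of unknown biases, this algorithm makes $O(u\alpha^{-2}\log(1/\beta))$ tosses and, with probability at least $1-\beta$, returns a coin whose bias is within $\alpha$ of the largest.

\begin{restated}{Theorem}{thm:mixed}
Suppose the states in $S$ have rank at most $r$ and pairwise fidelities at most $1-\epsilon$, and let $s=\min\{r,n\}$. There is an explicit single-copy strategy with worst-case failure probability at most $\delta$ that uses
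\[ O\left(\min\left\{\frac r\epsilon\log\frac{1+\|G\|}{\delta},\ \frac s\epsilon\log\frac{n}{s\delta}\right\}\right) \]
copies of $\rho$.
\end{restated}

\begin{proof}
The second bound is Lemma~\ref{lem:list} with $T=\{1,\dots,n\}$. For the first, apply $U$ to each of $\lceil48r\ln(4(1+\|G\|)/\delta)\rceil$ copies and compute the weights $v_k$. Call $k$ {\em near} if $F(\rho_k,\rho)>1/2$, and {\em far} otherwise. By Lemma~\ref{lem:uniform} and \eqref{eq:support},
\[ \E\sum_{k\text{ far}}\frac{v_k}{v_i}\tr\rho_k\rho\le\frac\delta4 . \]
So with probability at least $1-\delta/4$ this sum is at most 1. Fix weights for which it is, and let $w$ be the total weight of the near indices. As $i$ is near, $\tr\Lambda\rho\le w+v_i\le2w$. By Lemma~\ref{lem:integral}, the measurement $\{\nu_k\}$ returns a near index with probability at least
\[ \frac{2w/16}{3r\cdot2w}=\frac1{48r}. \]

Apply $\{\nu_k\}$ to each of $96r$ copies. With probability at least $1-e^{-2}$, some outcome $k$ is near, and then $\tr\Pi_k\rho\ge1/4$ by \eqref{eq:support}. Regard each outcome $k$ as a coin of bias $\tr\Pi_k\rho$, tossed by measuring $\{\Pi_k,I-\Pi_k\}$ on a fresh copy. Run median elimination with $\alpha=1/8$ and $\beta=1/4$. The procedure in this paragraph uses $O(r)$ copies, and with probability at least $1-e^{-2}-1/4>1/2$ it returns an index $k$ with $\tr\Pi_k\rho\ge1/8$.

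Repeat the procedure $\lceil\log_2(4/\delta)\rceil$ times. Let $T$ consist of all $j$ such that $\tr\Pi_k\rho_j\ge1/8$ for some returned index $k$. Overall, $i\in T$ with probability at least $1-\delta/2$. By \eqref{eq:support}, we always have
\[ |T|\le8r\|G\|\lceil\log_2(4/\delta)\rceil . \]
Finish by applying Lemma~\ref{lem:list} with failure probability $\delta/2$. (If $i\notin T$ and a step of that strategy is undefined, answer arbitrarily.) This uses $O((r/\epsilon)\log((1+|T|/r)/\delta))$ copies, which gives the first bound.
\end{proof}

\section{Two-round bounds for pure states}

For pure states $\rho_j=\proj{\psi_j}$, the uniform measurement already separates every pair at the right rate. A competitor $j$ affects the PGM only through its overlap $\tr\rho_i\rho_j$, and these overlaps sum to at most $\|G\|$. It is therefore enough to suppress the competitors' weights by a factor of about $\|G\|$, rather than $n$.

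\begin{restated}{Theorem}{thm:pure}
Suppose the states in $S$ are pure and $\tr\rho_i\rho_j\le1-\epsilon$ for $i\ne j$. Then worst-case failure probability at most $\delta$ is achieved by applying a fixed measurement to each of $\lceil(8/\epsilon)\ln(\|G\|/\delta)\rceil$ copies of $\rho$, followed by a weighted PGM on one further copy.
\end{restated}

\begin{proof}
Apply $U$ to each of $N=\lceil(8/\epsilon)\ln(\|G\|/\delta)\rceil$ copies, and form $\Lambda=\sum_jv_j\rho_j$ from the resulting weights. Measure the last copy with $\mu_j=\Lambda^{-1/2}v_j\rho_j\Lambda^{-1/2}$, inverting $\Lambda$ on its support. As in~\cite{montanaro07}, Jensen's inequality gives
\[ \tr\mu_i\rho_i=v_i\braket{\psi_i|\Lambda^{-1/2}|\psi_i}^2\ge\frac{v_i}{\braket{\psi_i|\Lambda|\psi_i}}\ge1-\sum_{j\ne i}\frac{v_j}{v_i}\tr\rho_i\rho_j . \]
By Lemma~\ref{lem:uniform}, $\E[v_j/v_i]\le(1-\epsilon/8)^N$ for $j\ne i$. By \eqref{eq:support}, the failure probability is at most $(\|G\|-1)e^{-N\epsilon/8}\le\delta$.
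\end{proof}

Two remarks on Theorem~\ref{thm:pure}:

\begin{enumerate}
\item The proof works with $\|G\|$ replaced by $\max_i\sum_j|\braket{\psi_i|\psi_j}|^2$, which is never larger.

\item The adaptive step cannot be removed. Adamczak et al.~\cite{adamczak16} proved that there is a universal constant $C$ with the following property. For $L\ge2$ Haar-random bases of $\C^d$, with probability tending to 1 as $d\to\infty$, the outcome entropy of every unit vector, averaged over the bases, is at least $(1-1/L)\ln d-C$.

Let $S$ be the union of such bases. Then $\|G\|=L$, and with high probability all pairwise overlaps are at most $1/2$. Under the uniform prior, a rank-one outcome in the direction $\ket\phi$ gives the posterior $|\braket{\phi|\psi_j}|^2/L$. Hence any measurement on one copy has mutual information at most $(\ln d)/L+C$ with the index. If the measurements are chosen in advance, their outcomes are independent given the index, so the information is subadditive. Fano's inequality then forces at least $L/2$ copies for large $d$. Thus nonadaptive single-copy strategies can need $\Omega(\|G\|)$ copies where two rounds need $O(\log\|G\|)$. See~\cite{bittel26,goldar26} for other separations between adaptive and nonadaptive measurements.
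\end{enumerate}

\section{Lower bounds for single-copy strategies}

The hard sets are random perturbations of one state $\omega$, as in many single-copy lower bounds. The closest precedent we know is the bound for shadow tomography of random observables in~\cite{chen21}. To obtain the factor $\log(n/r)$ against adaptive strategies, we need a bound that holds for all measurements and all sublists of a given size simultaneously.

Write $D_M(\rho\|\tau)$ and $\chi^2_M(\rho\|\tau)$ for the relative entropy and the $\chi^2$-divergence of the outcome distributions of $M$. We use the concentration inequality of Meckes and Meckes~\cite{meckes13}. If $Z$ is a function of independent Haar-random $d\times d$ unitaries, and is $\kappa$-Lipschitz for the $\ell_2$-sum of the Hilbert--Schmidt metrics, then
\begin{equation}\label{eq:conc}
\Pr[Z\ge\E Z+z]\le e^{-dz^2/(12\kappa^2)}\qquad(z>0).
\end{equation}
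Keeping only the first $r$ columns gives the same bound for Haar-random isometries $\C^r\to\C^d$.

\begin{lem}\label{lem:hard}
There are constants $C$ and $t_0$, with $t_0\ge16$ an integer, such that the following holds. Let $r\ge1$ and $t\ge t_0$ be integers, let $0<\eta\le1/2$, and put $d=tr$, $m=t^3r$, $n=t^4r$ and
\[ \omega=\frac{1-\eta}rI_r\oplus\frac\eta dI_d . \]
There are states $\rho_1,\dots,\rho_n\le2t\omega$, each proportional to a projector of rank $r$, such that:
\begin{enumerate}
\item[(a)] $F(\rho_i,\rho_j)\le1-\eta/2$ for $i\ne j$;
\item[(b)] $\sum_{j=1}^m\chi^2_M(\rho_j\|\omega)\le Cm\eta/r$ for every measurement $M$;
\item[(c)] $\sum_{j\in T}D_M(\rho_j\|\omega)\le Cm\eta/r$ for every measurement $M$ and every set $T$ of $m$ indices.
\end{enumerate}
\end{lem}

\begin{proof}
Take independent Haar-random isometries $V_j:\C^r\to\C^d$, and let
\[ \rho_j=A_jA_j^\dagger,\qquad A_j=\frac1{\sqrt r}\begin{pmatrix}\sqrt{1-\eta}\,I_r\\ \sqrt\eta\,V_j\end{pmatrix}. \]
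Then $r\rho_j$ is a projector of rank $r$. Also $\|\omega^{-1/2}A_j\|^2=1+t$, so $\rho_j\le2t\omega$. We show that each of (a), (b) and (c) fails with probability at most $1/4$.

{\em Part (a).} We have $F(\rho_i,\rho_j)=\|A_i^\dagger A_j\|_1\le1-\eta+\eta r^{-1/2}\|V_i^\dagger V_j\|_2$. Given $V_i$, the quantity $r^{-1/2}\|V_i^\dagger V_j\|_2$ has mean at most $t^{-1/2}\le1/4$ and is $r^{-1/2}$-Lipschitz. By \eqref{eq:conc}, the probability that it exceeds $1/2$ for some pair is at most $t^8r^2e^{-tr^2/192}$. This is at most $1/4$ if $t_0$ is large.

{\em Part (b).} For unit vectors $x\in\C^r$ and $y\in\C^d$, let
\[ \xi_j=\re\braket{y|V_j|x},\qquad\zeta_j=\braket{y|V_jV_j^\dagger|y}-1/t . \]
Both have mean zero and are 2-Lipschitz in $V_j$, so by \eqref{eq:conc} their squares have subexponential norm $O(1/d)$. We have $\E\xi_j^2\le1/d$. Since $\zeta_j+1/t$ has the $\mathrm{Beta}(r,d-r)$ distribution, $\E\zeta_j^2\le1/(td)$. Bernstein's inequality~\cite[Section 2.8]{vershynin18} shows that each of $\sum_{j\le m}\xi_j^2$ and $\sum_{j\le m}\zeta_j^2$ exceeds its mean by $z$ with probability at most $2\exp(-c\min\{z^2d^2/m,zd\})$. For $z=C'm/(td)$ with $C'\ge1$, this is at most $2e^{-cC'd}$, because $m=t^2d$.

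Take $1/4$-nets of the two unit spheres, with at most $9^{4d}$ pairs of points in total. The suprema of $(\sum_j\xi_j^2)^{1/2}$ and $(\sum_j\zeta_j^2)^{1/2}$ are at most twice their maxima on the nets. This is the usual net bound for operator norms~\cite[Section 4.4]{vershynin18}, applied to $\sum_jh_jV_j$ and $\sum_jh_j(V_jV_j^\dagger-I/t)$ for real unit vectors $h$. Choosing $C'$ large, with probability at least $3/4$ we have
\begin{equation}\label{eq:net}
\sum_{j\le m}(4\xi_j^2+t\zeta_j^2)=O(m/d)\qquad\text{for all unit }x,y.
\end{equation}
For $\ket\phi=\alpha x\oplus\beta y$ with $\alpha,\beta\ge0$, Cauchy--Schwarz gives
\[ \frac{\braket{\phi|\rho_j-\omega|\phi}^2}{\braket{\phi|\omega|\phi}}=\frac{\big(2\sqrt{\eta(1-\eta)}\,\alpha\beta\xi_j+\eta\beta^2\zeta_j\big)^2}{r\big((1-\eta)\alpha^2+\eta\beta^2/t\big)}\le\frac{\eta\beta^2}r(4\xi_j^2+t\zeta_j^2). \]
Refining a measurement cannot decrease $\chi^2$, so we may assume its operators have the form $\proj\phi$. The total of $\beta^2$ over the outcomes is then $\tr I_d=d$, and (b) follows from \eqref{eq:net}.

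{\em Part (c).} We use a divergence between $D$ and $\chi^2$ that concentrates well. For $\ell\ge0$,
\begin{equation}\label{eq:scalar}
\ell\ln\ell-\ell+1\le2(\ell^{3/4}-1)^2\le2(\ell-1)^2 .
\end{equation}
To see the first inequality, regard the left side as a function of $u=\sqrt\ell$. It vanishes with its derivative at $u=1$, and its second derivative is $4+4\ln u\le4u$. It is therefore at most $2\max\{1,u\}(u-1)^2\le2(u^{3/2}-1)^2$.

Given $M$, let $Q$ be the outcome distribution on $\omega$, and let $\ell_j\le2t$ be the likelihood ratio of $\rho_j$ against $\omega$. For a fixed set $T$ of $m$ indices, define
\[ Z_T=\sup_M\Big(\sum_{j\in T}\int(\ell_j^{3/4}-1)^2\,dQ\Big)^{1/2}. \]
If $V_j$ is changed to $V_j'$, then
\[ \int\Big(\sqrt{\ell_j}-\sqrt{\ell_j'}\Big)^2dQ\le b(\rho_j,\rho_j')^2\le\|A_j-A_j'\|_2^2=\frac\eta r\|V_j-V_j'\|_2^2 . \]
The map $u\mapsto u^{3/2}$ is $2t^{1/4}$-Lipschitz on $[0,\sqrt{2t}]$. So $Z_T$ is $2t^{1/4}\sqrt{\eta/r}$-Lipschitz. Put $z=\sqrt{m\eta/r}$. By \eqref{eq:conc},
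\[ \Pr[|Z_T-\E Z_T|\ge z]\le2e^{-m\sqrt t/48}. \]
By \eqref{eq:scalar} and the proof of (b), $Z_T=O(z)$ with probability at least $3/4$, and hence $\E Z_T=O(z)$. There are at most $(en/m)^m=(et)^m$ choices of $T$. If $t_0$ is large, a union bound shows that $Z_T=O(z)$ for all $T$ with probability at least $3/4$. Finally, \eqref{eq:scalar} gives $\sum_{j\in T}D_M(\rho_j\|\omega)\le2Z_T^2$.
\end{proof}

\begin{restated}{Theorem}{thm:lower}
For all $n\ge2$, $r\ge1$, $0<\epsilon\le1/128$ and $0<\delta\le1/3$, there is a set of at most $n$ states, with ranks at most $r$, pairwise fidelities at most $1-\epsilon$ and $\|G\|=O(n/r)$, for which every single-copy strategy with worst-case failure probability at most $\delta$ uses $\Omega((s/\epsilon)\log(n/(s\delta)))$ copies, where $s=\min\{r,n\}$.
\end{restated}

\begin{proof}
We give one set that needs $\Omega((s/\epsilon)\log(1/\delta))$ copies. When $n/s$ exceeds a large constant, we give another that needs $\Omega((s/\epsilon)\log(n/s))$. Taking the harder set proves the theorem. Consider a strategy that uses $N$ copies, and include its random choices in the measurement outcomes.

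{\em The dependence on $\delta$.} If $s<2t_0^3$, take two pure states of fidelity $1-\epsilon$. Helstrom's bound~\cite{watrous18} gives
\begin{equation}\label{eq:helstrom}
(1-\epsilon)^{2N}\le4\delta(1-\delta),
\end{equation}
so $N=\Omega(\log(1/\delta)/\epsilon)$, as required.

Otherwise, apply Lemma~\ref{lem:hard} with rank $r_0=\lfloor s/(2t_0^3)\rfloor$, $t=t_0$ and $\eta=1/2$. Let $\theta=\sqrt{32\epsilon}\le1/2$, and take the states $\omega$ and $\tau_j=(1-\theta)\omega+\theta\rho_j$ for $1\le j\le m$. There are at most $s$ of them, each of rank at most $s$. The $\rho_j$ have pairwise trace distance at least $1/4$ by (a). Each has trace distance at least $1/2$ from $\omega$, because $\tr\Pi_j\omega\le1/2$. Our states therefore have pairwise trace distance at least $\theta/4$, and hence fidelity at most $1-\theta^2/32=1-\epsilon$. Since $\tau_j\ge\omega/2$,
\[ D_M(\omega\|\tau_j)\le\chi^2_M(\omega\|\tau_j)\le2\theta^2\chi^2_M(\rho_j\|\omega). \]
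By (b) and the chain rule, the relative entropy between the transcripts on $\omega$ and on $\tau_j$, averaged over $j$, is $O(N\epsilon/s)$. Data processing for the event that the strategy answers $\omega$ shows that each of these relative entropies is at least $(1-2\delta)\ln((1-\delta)/\delta)$. So $N=\Omega((s/\epsilon)\log(1/\delta))$.

In both cases each state has rank at most $s$ and operator norm $O(1/s)$. Tensor every state with the maximally mixed state of dimension $\lfloor r/s\rfloor$. This does not change the problem, keeps the ranks at most $r$, and makes $\|G\|=O(n/r)$.

{\em The dependence on $n$.} Now $s=r$. Apply Lemma~\ref{lem:hard} with $t=\lfloor(n/r)^{1/4}\rfloor$ and $\eta=2\epsilon$, and replace $n$ by $t^4r=tm$. The states $\rho_j$ have pairwise fidelities at most $1-\epsilon$, and $\|G\|\le n/r$. Use the subscripts $j$ and $0$ for runs of the strategy on $\rho_j$ and on $\omega$. Let $L_j(k)$ be the likelihood ratio of the first $k$ outcomes under $\rho_j$ against $\omega$. Let $N_j$ be the first $k$ with $L_j(k)>t$, or $N$ if there is none.

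A successful strategy must often make $L_j$ large. Indeed,
\[ \frac1n\sum_j\Pr\nolimits_j[\text{answer }j,\ L_j(N)\le t]\le\frac tn\sum_j\Pr\nolimits_0[\text{answer }j]\le\frac1m\le\frac13 . \]
The success probability is at least $2/3$, so $\frac1n\sum_j\Pr_j[L_j(N_j)>t]\ge1/3$. Using $x\ln x\ge-1$, we obtain
\begin{equation}\label{eq:gain}
\frac1n\sum_j\E_j\ln L_j(N_j)=\frac1n\sum_j\E_0\big[L_j(N_j)\ln L_j(N_j)\big]\ge\frac{\ln t}3-1 .
\end{equation}
Let $M_k$ be the measurement chosen after $k$ outcomes. By the chain rule, the left side of \eqref{eq:gain} equals
\[ \sum_{k=0}^{N-1}\E_0\sum_jq_j(k)D_{M_k}(\rho_j\|\omega),\qquad\text{where } q_j(k)=\frac{L_j(k)\,\mathbf 1[k<N_j]}n . \]
Here $q_j(k)\le t/n=1/m$ and $\E_0\sum_jq_j(k)\le1$. Put $a=C\eta/r$. Whatever $M_k$ is, (c) says that the $m$ largest values of $D_{M_k}(\rho_j\|\omega)$ sum to at most $ma$, and so every other value is at most $a$. The inner sum is therefore at most $a+a\sum_jq_j(k)$, and its expectation is at most $2a$. Thus $2aN\ge(\ln t)/3-1$, which gives $N=\Omega((r/\epsilon)\log(n/r))$.
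\end{proof}

\section{Bounds for joint measurements}

\begin{restated}{Proposition}{prop:joint}
Under the assumptions of Theorem~\ref{thm:mixed}, let $K\ge\max\{2,\min\{n,r\|G\|\}\}$. The PGM on $2+\lceil\ln(K/\delta)/\epsilon\rceil$ copies has worst-case failure probability at most $\delta$. For $\epsilon\le1/4$, some set of at most $K$ pure states with pairwise fidelities at most $1-\epsilon$ needs $\Omega(\log(K/\delta)/\epsilon)$ copies under any measurement.
\end{restated}

\begin{proof}
For $A,B\ge0$, the two-state case of the Barnum--Knill bound~\cite{barnum02} reads
\[ \tr A(A+B)^{-1/2}B(A+B)^{-1/2}\le\tr\big(\sqrt AB\sqrt A\big)^{1/2}. \]
Take $A=\rho_i^{\otimes N}$ and $B=\sum_{j\ne i}\rho_j^{\otimes N}$. The left side is the failure probability of the PGM on $\rho_i^{\otimes N}$. By subadditivity of $\tr\sqrt{\,\cdot\,}$ and \eqref{eq:support}, the right side is at most
\[ \sum_{j\ne i}F(\rho_i,\rho_j)^N\le(1-\epsilon)^{N-2}\sum_{j\ne i}F(\rho_i,\rho_j)^2\le Ke^{-\epsilon(N-2)}. \]
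This proves the upper bound.

Since \eqref{eq:helstrom} holds for joint measurements, it remains to prove a lower bound of $\Omega((\log K)/\epsilon)$ for large $K$. By random choice, there are $\lfloor K\rfloor$ unit vectors $\ket{y_j}\in\C^d$, with $d=O(\log K)$, whose pairwise inner products have modulus at most $1/2$. Let $\ket0$ be orthogonal to $\C^d$, and set $\ket{\psi_j}=\sqrt{1-2\epsilon}\ket0+\sqrt{2\epsilon}\ket{y_j}$. These states have pairwise fidelities at most $1-\epsilon$.

Let $P$ project onto the symmetric $N$-copy vectors with at most $k=\lfloor6N\epsilon\rfloor$ factors orthogonal to $\ket0$. Its rank is $\binom{d+k}k$, and Markov's inequality gives $\|(I-P)\ket{\psi_j}^{\otimes N}\|^2\le1/3$. A successful measurement $\{\mu_j\}$ must therefore satisfy $\sqrt{\tr\mu_jP}\ge\sqrt{2/3}-\sqrt{1/3}$ for every $j$. Squaring and summing gives $\binom{d+k}k\ge\lfloor K\rfloor/20$. As $d=O(\log K)$, this forces $k=\Omega(\log K)$.
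\end{proof}

\end{document}
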